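# Absence of a critical cost and limits to optimal growth in a model of diffusion of innovations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse rigorously the model of diffusion of innovations with upgrading costs of Guardiola *et al.*, with its original exponential driving. Simulations have indicated a critical cost at which the mean velocity of progress $\rho$ diverges as a power of the number $N$ of agents. We prove that no connected network has such a point. At every finite cost, system-wide avalanches keep a positive probability as $N\to\infty$, and both $\rho$ and the width of the technological profile stay bounded. On the ring the apparent transition is a crossover at cost $(\ln N)^{1/2+o(1)}$, and the peak of $\rho$ diverges more slowly than any power of $N$. No network can make $\rho$ exceed order $\sqrt N$, and global coupling reaches this limit up to logarithms.

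---

Statistical physics has often been used to describe how technologies spread through a population, and a recurring proposal is that growth is most efficient at a critical point [1,2]. A simple setting for this idea is the model of Guardiola *et al.* [2], in which agents innovate at random and copy a neighbor when the gain covers a fixed cost. From simulations on a ring, these authors reported power-law avalanches and a critical point where the advance per upgrade peaks, with $\rho_{\max}\sim N^{0.20(1)}$. For global coupling they derived a mean-field formula and stated that $\rho_{\max}\sim N$.

Later work has been numerical or mean-field. Llas *et al.* [3] reported a continuous roughening transition, with the relative size of the largest plateau as order parameter. They simulated uniformly distributed innovations and stated that the transition is robust under this change of noise. Small-world networks were studied in Ref. [4] and recently by Vieira *et al.* [5], who give $N^{1/2}$ as the mean-field scaling of the peak and of its position. This is also what maximizing the formula of Ref. [2] yields. We know of no proof of any of these scalings. In this letter we show that, for the model of Ref. [2], the critical point and the exponent $0.20$ are finite-size effects, whereas $1/2$ is exact and is the largest exponent any network can have.

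We place $N$ agents, with technological levels $a_i$ initially zero, on a connected graph. Levels and the cost $C>0$ are measured in units of the mean innovation $\lambda$. One step is as follows:

(i) A uniformly chosen agent $i$, the *seed*, moves to the level $\ell=a_i+\Delta$, where $\Delta$ is exponential with mean 1.

(ii) Any neighbor $j$ of an upgraded agent with $a_j\le\ell-C$ is *induced* to move to $\ell$. This is repeated until the avalanche stops.

Between steps, neighbors differ by less than $C$. Let $s$ be the number of agents in an avalanche, $H$ their total advance, $M=\max_i a_i$ and $R=M-\min_i a_i$. Brackets and $P$ refer to the stationary state. The mean velocity of progress is $\rho=\langle H\rangle/\langle s\rangle$, and $\rho_{\max}=\sup_C\rho$. The letter $K$ denotes positive absolute constants, which may differ between occurrences.

Our first result is that, on every connected network and for all $N$ and $C$,

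$$P(s=N)\ge e^{-K(1+C)e^{C}},\qquad \langle R^2\rangle^{1/2}\le K(1+C)e^{2C},\qquad \rho\le e^{C}.\tag{1}$$

These bounds do not involve $N$. The order parameter of Ref. [3] is at least $P(s=N)$, so every finite cost lies in the flat, synchronized phase.

Our second result concerns the ring. For all $C$ and $m$,

$$P(s=N)\ge e^{-K(1+C)^2},\qquad P(2\le s\le m)\le \frac mN\,e^{K(1+C)^2}.\tag{2}$$

Thus only unit and macroscopic avalanches survive as $N\to\infty$. With $\varphi=\sqrt{\ln N\,\ln\ln N}$ and $N$ large, we also have

$$\langle s\rangle\le\langle H\rangle\le e^{K\varphi}\qquad\text{for }C\ge K\varphi,\tag{3}$$

$$K^{-1}\sqrt{\ln N}\le\rho_{\max}\le e^{K\varphi}=N^{o(1)}.\tag{4}$$

By Eqs. (2) and (3), $\langle s\rangle$ falls from $N^{1-o(1)}$ to $N^{o(1)}$ at $C=(\ln N)^{1/2+o(1)}$.

Our third result is that, for large $N$,

$$\rho_{\max}\le\sqrt{N/2}+2\ln N+2\qquad\text{on every connected network},\tag{5}$$

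$$\rho_{\max}\ge\sqrt N/(\ln N)^{K}\qquad\text{for global coupling}.\tag{6}$$

The proofs follow. Auxiliary letters are local to each of them.

We begin with the consequences of the lack of memory of $\Delta$. Given the past, the seed $i$ and the event $\ell>y$, the excess $\ell-\max(y,a_i)$ is exponential with mean 1. Call a step with $\ell>M$ a *record*. The increments of $M$ at records are then independent exponentials. With probability $q=e^{-C}$ an increment is at least $C$, and the avalanche then covers the network and leaves it flat. Let $T$ be the first such step. Each step has conditional probability at least $q/N$ of being one, so $ET<\infty$.

The evolution therefore splits into independent cycles, and a stationary average is the expected sum over a cycle divided by $ET$. Renewal structures have been used for other $N$-particle fronts [6]. By Wald's identity each agent gains $1/q$ per cycle on average, so

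$$\langle H\rangle=\frac{Ne^{C}}{ET},\qquad \frac{\langle s\rangle}{N}\ge P(s=N)\ge\frac1{ET}.\tag{7}$$

This already gives $\rho\le e^C$.

Given the seed $i$, another agent $j$ is induced exactly when $\ell$ reaches a certain threshold. This threshold exceeds $a_i$ and is at least $a_j+C$. The mean gain of an induced agent is thus at least $C+1$, and

$$\langle H\rangle\ge1+(C+1)(\langle s\rangle-1),\tag{8}$$

with equality for global coupling.

Let $M^*$ be the maximum just before step $T$. For an exponential $\xi$ we have $E[e^{q\xi/3};\xi<C]\le(1-q/3)^{-1}-q\le1-q/2$. Summing over the number of records gives $Ee^{qM^*/3}\le2$, whence

$$\Pr(M^*\ge y)\le2e^{-qy/3}.\tag{9}$$

Since $R\le M^*$ throughout the cycle, the Cauchy–Schwarz inequality gives $P(R\ge y)\le(2ET^2)^{1/2}e^{-qy/6}$.

Two neighbors have equal levels as long as neither has been a seed in the current cycle. On the ring, an avalanche with $2\le s\le m<N$ therefore needs an earlier seed within distance $m$ of the present one. At step $n$ this has conditional probability at most $(2m+1)(n-1)/N$, so $P(2\le s\le m)\le2mET^2/N$. Equations (1) and (2) will thus follow from

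$$ET^2\le e^{K(1+C)^2}\ \text{ on the ring},\qquad ET^2\le e^{K(1+C)e^C}\ \text{ in general}.\tag{10}$$

In view of Eq. (9), the task is to show that $M$ grows quickly with the number of steps, uniformly in $N$.

Let us do this first on the ring. Take $k\ge1$ and $x=2^k$, and suppose that $x^k\le N$. Form $x^k$ consecutive blocks of rank 0, each with $\lfloor N/x^k\rfloor$ agents. Group them into blocks of ranks $1,\dots,k$, each made of $x$ consecutive children of the previous rank. Divide the first $t_k=6x^{k+2}$ steps into $x$ equal slots. We require two properties:

- Each block of rank 0 receives a seed with $\Delta\ge1$ in each slot.
- For each block of positive rank and each integer $1\le y\le x$, once all its children contain a level $\ge y$, some child lies entirely at levels $\ge y$.

For a given block and slot, the first property fails with probability at most $e^{-x}$. For the second, call a child *clean* if all its levels are below $y$, and consider the avalanches with $\ell\ge y$ that meet a clean child. Given the seed, the avalanche grows with $\ell$, so these are the avalanches for which $\ell$ passes some threshold $\ge y$. With conditional probability at least $q$ it does so by $C$ or more, and a clean child is then covered. An avalanche is an arc, so if it covers no child it meets at most two. The second property can therefore fail only after $x/2$ unsuccessful attempts, which has probability at most $e^{-qx/2}$.

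Suppose both properties hold. If a block of rank $j$ lies entirely at levels $\ge h$ at the start of a slot, with $h$ an integer, then $2^j$ slots later it contains a level $\ge h+2^j$, within the stated ranges. This is clear for $j=0$. For $j>0$, all children reach $h+2^{j-1}$ in half that time, by induction. One child then lies entirely at or above that level, and we apply the induction to it again. Hence $M\ge x$ at step $t_k$.

There are at most $2x^k$ blocks, so Eq. (9) gives

$$\Pr(T>t_k)\le4x^{k+1}e^{-qx/3}.\tag{11}$$

This also holds when $x^k>N$, because $\Pr(T>t)\le e^{-qt/N}$. For $k\ge k_0=\lceil3C\rceil$ we have $qx\ge2^{k/2}$. Therefore

$$ET^2\le t_{k_0}^2+\sum_{k\ge k_0}t_{k+1}^2\Pr(T>t_k)\le t_{k_0}^2+K,$$

which is the first half of Eq. (10).

On a general network one avalanche can cut many blocks, and a different argument is needed. Put $k=\lceil54/q\rceil$ and $J=18k$, and let $x\ge\max(17,e^{18C})$ be an integer. Let $\sigma_i$ be the first step at which at least $Nx^{-4i}$ agents have level $\ge h_i=ik\ln x$, so that $\sigma_0=0$. We claim that, for $0\le i<k$,

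$$\Pr(\sigma_{i+1}>\sigma_i+6x^{6k-3})\le x^{-J}+2Je^{-q^2x/4}.\tag{12}$$

Set $m=Nx^{-4(i+1)}$ and fix one of the $J$ thresholds $y=h_{i+1}+jC$, $1\le j\le J$. A *basin* is a connected component of $\{a\le y\}$. It is *large* if it has at least $m$ agents, and *small* otherwise. A *plateau* is a maximal connected set of equal level. A *shelf* is a plateau with level in $(y-C,y]$ inside a large basin. A *trial* is a step with $\ell>y-C$ whose seed is in, or adjacent to, a large basin. We follow the process from step 0 until $\sigma_{i+1}$.

A trial has conditional probability at least $q^2$ of reaching $\ell\ge y+C$. It then lifts a whole large basin, and $\sigma_{i+1}$ is reached. Hence the probability of $x$ trials before $\sigma_{i+1}$ is at most $e^{-q^2x}$.

Before $\sigma_{i+1}$, other steps change neither the large basins nor the shelves. This is clear if $\ell\le y-C$. An avalanche from a more distant seed can enter a large basin only by inducing an agent above $y$, and it would then lift the whole basin.

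If the seed lies in a shelf, let $D$ be the number of components left when the seed is removed from that shelf. Otherwise let $D=0$. An avalanche creates one plateau and splits no plateau other than the seed's. Moreover, every small basin borders on an agent above $y$, and so contains a plateau with level in $(y-C,y]$. Consider the number of shelves plus the number of small basins split off from large ones so far. By these remarks it starts at zero and grows by at most $\max(D,1)$ in a trial.

Call the threshold *spoiled* if $D>2ex^2$ in one of its first $x$ trials. Given that the seed falls in a particular shelf, it is uniform there, and $D$ is at most its degree in a spanning tree of the shelf. The mean degree is below 2, so $D>2ex^2$ has conditional probability at most $1/(ex^2)$. The $J$ intervals $(y-C,y]$ are disjoint. Spoiling all thresholds therefore takes $J$ such events among at most $Jx$ opportunities, which has probability at most $\binom{Jx}{J}(ex^2)^{-J}\le x^{-J}$.

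While a threshold is unspoiled and has had fewer than $x$ trials, its small basins hold at most $2ex^3m\le Nx^{-4i}/3$ agents. Fewer than $m$ agents are above $y$. After $\sigma_i$, at least $Nx^{-4i}/3$ agents of level $\ge h_i$ therefore lie in large basins. Each step is then a trial with probability at least

$$\tfrac13x^{-4i}x^{-k}e^{-JC}\ge\tfrac13x^{4-6k}.$$

By the Chernoff bound, this situation lasts for $6x^{6k-3}$ steps with probability at most $e^{-x/4}$. Summing over the thresholds proves Eq. (12).

At step $\sigma_k$ we have $M\ge k^2\ln x$. Equations (9) and (12) now give

$$\Pr(T>x^{6k})\le(k+3)x^{-18k}$$

for all integers $x\ge x_0=\lceil e^{K(1+C)}\rceil$. Summing over $x$ yields $ET^2\le2x_0^{12k}$. This completes Eq. (10), and with it Eqs. (1) and (2).

We now return to the ring and consider large costs. From here on we use continuous time, with each agent becoming a seed at rate 1. Stationary averages are unchanged, and $\langle H\rangle$ is the mean speed of $M$. We will use a standard estimate. If a counting process $n(t)$ has integrated rate $A(t)$, then $e^{n-(e-1)A}$ and $e^{(1-1/e)A-n}$ are supermartingales. Hence, except with probability $2e^{-k}$,

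$$n\le2A+k\quad\text{and}\quad A\le2n+2k\quad\text{at all times}.\tag{13}$$

Choose

$$k=\lceil\ln^2N\rceil,\quad \Gamma=40k^2,\quad b=\lceil e^\varphi\rceil,\quad J=\Big\lfloor\frac{\ln N}{\ln b}\Big\rfloor,\quad \epsilon=\frac1{b\,\Gamma^{3J+2}},\quad \Lambda=\epsilon\,\Gamma^{2J+1}.$$

Then $1/\epsilon\le e^{K\varphi}$ and $10b\Gamma^J\Lambda\le1/4$. We assume $e^{-C}\le\epsilon$ and bound the growth of $M$ during $[0,\epsilon]$, from an arbitrary state. The idea is to divide the ring into intervals that have evolved in isolation since they were last flat, and to show that avalanches rarely escape from them.

A *cell* of rank $j\le J$ is an interval $\{nb^j+1,\dots,(n+1)b^j\}$ contained in $\{1,\dots,N\}$. A cell is *intact* if it is a single site, or if the latest avalanche since time 0 that contained one of its ends contained the whole cell. Its *birth* is the time of that avalanche (0 for an untouched single site), and its *base* is the level of its ends.

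A *free copy* of a cell is the model on that cell alone, started flat at level 0 at a given time and driven by the same seeds and innovations. It is killed by the first avalanche that contains an end of the cell. The profile in an intact cell is its base plus the profile of the free copy started at its birth.

The maximal intact cells partition the ring, and we call them *pieces*. The pieces of a free copy are its maximal intact proper subcells, with the start counted as an avalanche covering everything. A *run* is a maximal string of consecutive pieces with the same rank $j$ and the same birth, inside one grid interval of length $b^{j+1}$. We give it the weight $\Gamma^j$. An avalanche is *open* if it contains an end of its seed's piece, that is, if it kills that piece's free copy. Other avalanches do not change the pieces. Finally, a *$y$-advance* of a free copy is an avalanche at which the rightmost site above $y$ first appears or moves to the right. All statements about the right also apply to the left.

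We work on the following event, for copies started at time 0 or at the time of any step:

- There are at most $N$ steps in $[0,\epsilon]$, all with $\Delta\le k$.
- Take at most $b$ consecutive cells of equal rank, with copies started together, and any $y\ge0$. At most $k$ of the copies exceed $y$ strictly before all the copies to their right.
- Equation (13) holds for the counting processes used below, three in each free copy and $k$ on the ring.

This event fails with probability at most $N^K2^{-k}$. Only the second item needs comment. For fixed $y$ the passage times are independent and identically distributed. With ties broken at random, the indicators of successive minima are independent with means $1,1/2,1/3,\dots$ [7], so their number $Z$ satisfies $E2^Z\le b+1$. Apart from $y=0$, it suffices to test the at most $N$ levels attained by each copy. Conditioning on that copy leaves the others independent and identically distributed, and adds at most one to the count.

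On this event we prove by induction that, during its life within $[0,\epsilon]$, every free copy of rank $j$ has four properties:

(a) Its levels are at most $\Gamma^j$.

(b) The runs that ever appear in it have total weight at most $\Gamma^j$.

(c) It makes at most $\Gamma^j$ $y$-advances, for each $y\ge0$.

(d) Its integrated killing rate is at most $\Lambda$.

These are immediate for $j=0$. Assume them up to rank $j$, and consider an open avalanche $U$ in a system whose pieces have rank at most $j$. Afterwards every intact cell is contained in $U$ or disjoint from it. The pieces in $U$ form at most four runs of each rank, since $U$ consists of at most two intervals of $\{1,\dots,N\}$.

Outside $U$, each of its two boundary links leaves at most one remnant of an old run and cuts at most one old piece. That piece is replaced by the pieces of its free copy. The link cuts at most one of these, which is replaced in turn, and so on. By (b), each link creates runs of total weight at most $\Gamma^j+\sum_{i\le j}\Gamma^i$. Altogether, for each open avalanche,

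$$\text{weight of new runs}\le10\,\Gamma^j,\qquad\text{number of new pieces}\le10\,b\,\Gamma^j.\tag{14}$$

Now take a free copy of rank $j+1\le J$, which starts as one run of $b$ pieces. By (d) and Eq. (14), the number $n$ of its open avalanches has integrated rate at most $\Lambda(b+10b\Gamma^jn)\le(1+n)/4$. Equation (13) gives $n\le2k+1\le3k$. The total weight of its runs is therefore at most $31k\Gamma^j$, which proves (b).

The maximum grows by at most $\Gamma^j$ between open avalanches and by at most $k$ in each of them. It stays below $(3k+1)\Gamma^j+3k^2$, which proves (a).

A $y$-advance that is not open occurs in a piece with base $\beta\le y$, and is a $(y-\beta)$-advance of that piece's copy. This copy must have exceeded $y-\beta$ before all members of its run to its right. A run of rank $i$ thus supplies at most $k\Gamma^i$ advances. The total is at most $3k+31k^2\Gamma^j$, which proves (c).

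For (d), let $m_i$ be the highest level to the right of site $i$ in the copy. An avalanche from $i$ reaches the right end only if $\ell\ge m_i+C$. By (a), at most $\Gamma^{j+1}$ sites have $a_i\ge m_i+1$. Each of them, and the end site, contributes a rate at most 1.

For any other site put $y_i=\lceil m_i\rceil+1>a_i$. Its rate of reaching the right end is at most $e^{2-C}$ times its rate of landing above $y_i$. Each such landing is a $y_i$-advance or kills the copy. By (a) and (c) there are at most $\Gamma^{2j+2}+1$ of these landings in all, and Eq. (13) bounds their integrated rate. Counting both ends, the integrated killing rate is at most

$$2\epsilon\left[\Gamma^{j+1}+1+e^2(2\Gamma^{2j+2}+2+2k)\right]\le\epsilon\,\Gamma^{2j+3}\le\Lambda .$$

This closes the induction.

On the whole ring the initial pieces are single sites. Let $M_0$ be the initial maximum and $h=2\Gamma^J+k$. A piece created by an open avalanche of level $\ell$ either has base $\ell$, or is a fragment of a piece whose base was below $\ell$. By (a), its base is at most $\ell+\Gamma^J$, and any avalanche seeded in it has level at most $\ell+h$.

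Let $n_r$ count the open avalanches with $\Delta\le k$ and level above $M_0+rh$. Those counted by $n_{r+1}$ can start only in pieces created by those counted by $n_r$. Their integrated rate is thus at most $10b\Gamma^J\Lambda n_r\le n_r/4$, and Eq. (13) gives $n_{r+1}\le n_r/2+k$. Since $n_0\le N$, we obtain $n_k\le2k$.

Each avalanche is at most $h$ above $M_0$ or above an earlier open avalanche, so $M(\epsilon)-M_0\le(3k+1)h$. The growth of $M$ never exceeds the sum of all innovations, so by Cauchy–Schwarz the excluded event adds $o(1)$ to its mean. Therefore

$$\langle H\rangle\le\frac{(3k+1)h+1}{\epsilon}\le e^{K\varphi}.$$

With Eq. (8), this proves Eq. (3). For these costs $\rho\le\langle H\rangle$, and for smaller costs $\rho\le e^C\le1/\epsilon$, which gives the upper bound in Eq. (4). For the lower bound, take $C$ to be a small multiple of $\sqrt{\ln N}$. Then $\langle s\rangle\ge2$ by Eq. (2), and $\rho\ge1+C/2$ by Eq. (8).

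It remains to find how much a better network can achieve. Put $d_i=M-a_i$ and $W=\sum_ie^{-d_i}$, so that $1\le W\le N$. Records occur at rate $W$, and hence $\langle W\rangle=\langle H\rangle$. A record with increment $\xi$ takes $W$ to at most $e^{-\xi}W+s$. Any other step adds at most $e^{\ell-M}+s-1$. The stationary drift of $W$ vanishes, so

$$0\le\Big\langle-\tfrac12W^2+W+\sum_id_ie^{-d_i}\Big\rangle+N(\langle s\rangle-1).$$

The entropy of the weights $e^{-d_i}/W$ is at most $\ln N$, so $\sum_i d_ie^{-d_i}\le W\ln N$. It follows that

$$\langle H\rangle^2\le2N(\langle s\rangle-1)+2(1+\ln N)\langle H\rangle.\tag{15}$$

Solving for $\langle H\rangle$ and using $\sqrt{\langle s\rangle-1}\le\langle s\rangle/2$ proves Eq. (5). Combining Eqs. (8) and (15) also gives

$$\langle H\rangle\le2N/C+2\ln N+2.\tag{16}$$

We finally treat the globally coupled case. The mean-field calculation of Ref. [2] assumes that the levels fill a band uniformly, and we now prove a suitable form of this assumption. Put $\kappa=\ln^3N$. For a sufficiently large constant $K_0$ and large $N$, we show that

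$$\frac{N}{15C}\le\rho\le\frac{3N}{C}\qquad\text{when}\quad\kappa^{K_0}\sqrt N\le C\le\kappa^{-K_0}N.\tag{17}$$

Below, $\lesssim$ means an inequality up to a fixed power of $\kappa$ that does not depend on $K_0$. An event is *typical* if its failure probability is smaller than every power of $1/N$. We start from the stationary state and run until $t_1=\lceil\kappa C^2\rceil$. By Chernoff bounds, the following are typical:

- All innovations are at most $\kappa$.
- Each unit time interval contains at most $2N$ steps, and at most $\kappa$ with any given seed.
- In any interval of length $r$, the innovations of an agent sum to within $\kappa\sqrt{1+r}$ of $r$.

It is also typical that $M$ grows by less than $50\sqrt N$ between consecutive integer times. To see this, take the next $\lceil40\sqrt N\rceil$ records after an integer time. Typically their increments sum to less than $50\sqrt N<C$, and more than $11\sqrt N$ of them are *long*, meaning $\xi\ge1$. Suppose they all occurred within unit time. Until the last of them each agent is induced at most once, so there are at most $3N$ upgrades. Each upgrade adds at most 1 to $W$, while a long record removes at least $W/2$. The values of $W$ just before the long records therefore sum to at most $8N$, and at most $8\sqrt N$ of them exceed $\sqrt N$. By Eq. (13), typically at most $3\sqrt N$ records occur in unit time while $W\le\sqrt N$. This is a contradiction.

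Set $t_0=\lfloor C/(200\sqrt N)\rfloor$. During $t_0$ consecutive unit intervals $M$ thus grows by at most $C/4$, and each agent is induced at most once.

Define the *phase* $y_j(u)=a_j(u)-u$ modulo $L=C+1$. An induced agent gains $C+\xi_j$, where $\xi_j$ is conditionally exponential with mean 1 and $\xi_j\le\Delta$. Its phase therefore changes by $\xi_j-1$, which has mean zero. Between these kicks the phase follows the centered walk $S_r-r$, where $S_r$ is the sum of one agent's innovations in time $r$. Let $\tilde a_j(t)$ and $\tilde y_j(t)$ be the level and phase at time $t$ with any induced gain during $(t-t_0,t]$ subtracted.

Fix a smooth $f$ with $0\le f\le1$, supported in $(0,1/2)$ and equal to 1 on $[1/8,3/8]$. For $x\in\frac14\mathbb Z\cap[0,L]$, let $f_x$ be the $L$-periodic extension of $f(\cdot-x)$, and put $\psi_r(y)=Ef_x(y+S_r-r)$. The characteristic function of $S_r-r$ is $\exp[-r\omega^2/(1-i\omega)]$. Fourier inversion, with and without two integrations by parts, gives for the derivatives of order $n=0,1,2$

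$$|\psi_r^{(n)}(y)|\le\frac{K\,g_r(y-x)}{(1+r)^{n/2}},\qquad g_r(y)=\sum_{z\in\mathbb Z}\frac{\sqrt{1+r}}{1+r+(y+zL)^2}.\tag{18}$$

Here $\int_0^Lg_r=\pi$ and $g_r\le K[L^{-1}+(1+r)^{-1/2}]$, which is $\lesssim(1+r)^{-1/2}$ for $r\le t_1$. Also, $g_r$ changes by a factor $\lesssim1$ when its argument moves by $\lesssim\sqrt{1+r}$, or when $1+r$ changes by a bounded factor.

Let $B(t)=N/C+N/\sqrt{1+t}$. We claim that typically, for all $x$ and all integers $t\le t_1$,

$$\Big|\sum_jf_x(\tilde y_j(t))-\sum_j\psi_t(y_j(0))\Big|\le\frac{B(t)}\kappa.\tag{19}$$

This is trivial at $t=0$. Suppose it holds at the integers before $t$. Since $y_j(u)$ is within a distance $\lesssim1$ of $\tilde y_j(\lfloor u\rfloor)$, every unit arc holds $\lesssim B(u)$ phases at each time $u<t$. In particular, $\sum_jg_r(y_j(u)-x)\lesssim B(u)$.

Follow $\sum_j\psi_{t-u}(y_j(u))$ from $u=0$ to $t$, omitting the kicks after $t-t_0$. Because $\psi$ solves the backward equation of the centered walk, the difference in Eq. (19) equals $X_1+X_2+Y$. Here $X_1$ is the compensated sum of the jumps due to innovations, and

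$$X_2=\sum_{\text{kicks up to }t-t_0}\psi_{t-u}'(y_j(u^-))\,(\xi_j-1).$$

Both are martingales. The term $Y$ collects the second-order Taylor remainders of the kicks.

Write $[X]$ for the sum of the squared jumps of $X$. We will use $B(u)^2\le B(t)^2[1+r/(1+u)]$, where $r=t-u$. By Eq. (18), the unit interval starting at $u$ contributes $\lesssim B(u)(1+r)^{-3/2}\le B(t)/(1+r)$ to $[X_1]$. Hence $[X_1]\lesssim B(t)$.

For the kicks, divide $[0,t-t_0]$ into windows starting at $u=0,t_0,2t_0,\dots$. Within a window the remaining time lies between $r/2$ and $r$, and $r\ge t_0$. Each agent is kicked at most once, at a phase within $\lesssim\sqrt{t_0}$ of $y_j(u)$. The window therefore contributes $\lesssim B(u)/r$ to $|Y|$.

The agents induced by one avalanche lie in an arc of length $\kappa$, so there are $\lesssim B(u)$ of them. By Cauchy–Schwarz, the window contributes $\lesssim B(u)^2r^{-3/2}$ to $[X_2]$. Over the windows, $\sum1/r\lesssim1/t_0$ and $\sum1/(1+u)\lesssim1$, and therefore

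$$|Y|\lesssim B(t)\,t_0^{-1/2},\qquad[X_2]\lesssim B(t)^2\,t_0^{-1/2}.$$

Stop both martingales at the first failure of a typical property or of an earlier instance of Eq. (19). Burkholder's inequality [8] states that $\|X\|_p\le(p-1)\|[X]^{1/2}\|_p$ for $p\ge2$ and a martingale starting at zero. We take $p=\ln N$. A final jump with $\Delta>\kappa$ has probability at most $e^{-\kappa/2}$ and size at most $KN(1+\Delta)$, so it adds $o(1)$ to these norms. By Markov's inequality, $|X|\le\kappa\|X\|_p$ except with probability $\kappa^{-p}$. Typically, then,

$$|X_1+X_2+Y|\lesssim B(t)\left[(C/N)^{1/2}+t_0^{-1/4}\right].$$

For large $K_0$ this is at most $B(t)/\kappa$. A union bound over $t$ and $x$ proves Eq. (19).

At time $t_1$ the Fourier series gives $\psi_{t_1}=(\int f+o(1))/L$ uniformly, and $B(t_1)\le2N/C$. By Eq. (19), every open unit arc contains at least $N/(5C)$ of the $\tilde y_j$. So at least this many agents have $\tilde a_j\in(M-C-1,M-C)$ modulo $L$. Since $M-5C/4<\tilde a_j\le M$, their $\tilde a_j$ lie in this interval itself.

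All true levels exceed $M-C$, so these agents were induced in the last $t_0$ time units and now satisfy $a_j\ge\tilde a_j+C>M-1$. Thus typically $W\ge N/(5eC)$, and $\langle H\rangle=\langle W\rangle\ge N/(14C)$. Equations (8) and (16) give $\langle s\rangle=1+o(1)$ and $\langle H\rangle\le3N/C$. This proves Eq. (17), and the choice $C=\kappa^{K_0}\sqrt N$ proves Eq. (6).

For global coupling, equality in Eq. (8) also gives $\rho\le C+1$. Together with Eq. (16), this places every optimal cost within a power of $\ln N$ of $\sqrt N$.

To conclude, with exponential driving a large population stays synchronized at every fixed cost, on every connected network. The peak of $\rho$ at intermediate costs is real, but it can diverge only by moving to infinite cost. Its height depends strongly on connectivity: it is $N^{o(1)}$ on the ring and $N^{1/2+o(1)}$ for global coupling, and no network has a larger exponent. We have not determined the exact growth of $\rho_{\max}$ on the ring between the bounds of Eq. (4), or whether the logarithm in Eq. (6) can be removed. Our proofs use the exponential law, and they do not decide whether the bounded noise simulated in Ref. [3] produces a true transition.

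---

[1] A. Arenas, A. Díaz-Guilera, C. J. Pérez, and F. Vega-Redondo, Phys. Rev. E **61**, 3466 (2000).

[2] X. Guardiola, A. Díaz-Guilera, C. J. Pérez, A. Arenas, and M. Llas, Phys. Rev. E **66**, 026121 (2002); arXiv:cond-mat/0204141.

[3] M. Llas, P. M. Gleiser, J. M. López, and A. Díaz-Guilera, Phys. Rev. E **68**, 066101 (2003); arXiv:cond-mat/0309544.

[4] M. Llas, P. M. Gleiser, A. Díaz-Guilera, and C. J. Pérez, Physica A **326** (2003); arXiv:cond-mat/0303504.

[5] A. R. Vieira, C. A. Gama, and C. Anteneodo, *Technological progress and innovation cascades in Watts-Strogatz networks*, arXiv:2611.36537 (2026).

[6] F. Comets, J. Quastel, and A. F. Ramírez, *Last passage percolation and traveling fronts*, arXiv:1203.2368 (2012).

[7] A. Rényi, Ann. Fac. Sci. Univ. Clermont-Ferrand **8**, 7 (1962).

[8] D. L. Burkholder, Astérisque **157–158**, 75 (1988).
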